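\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vn}{\mathrm{v}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nb}{Nb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
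\numberwithin{equation}{section}

\begin{document}

\title[The v-numbers of closed neighborhood ideals]{The v-numbers of closed
neighborhood ideals can exceed the regularity by any amount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaramillo-Velez, L\'opez and San-Jos\'e conjectured that the v-number of the
closed neighborhood ideal of a graph is at most the regularity of its quotient
ring. We disprove this over every field. The difference takes every positive
value on connected graphs, and the same holds for $t$-closed neighborhood ideals
for every $t$. In characteristic other than two, every positive difference is
attained by an unmixed ideal of height three, which is the least possible
height. The Alexander dual complexes of these height three ideals are homotopy
equivalent to cubical complexes built from Reed--Solomon codes.
\end{abstract}

\maketitle

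%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fix a field $k$ and a standard graded polynomial ring $S=k[x_1,\ldots,x_n]$.
A proper homogeneous ideal $I$ of $S$ has \textit{v-number}
$$\vn(I)=\min\{\deg f \,:\, f \mbox{ is homogeneous and } (I:f)\in\Ass S/I\}.$$
For a graph $G$ on $[n]=\{1,\ldots,n\}$ and an integer $t\ge1$, let $N_t[u]$ be
the set of vertices at distance at most $t$ from $u$. The
\textit{$t$-closed neighborhood ideal} of $G$ is
$$\cN_t(G)=\Big(\prod_{w\in N_t[u]}x_w \,:\, u\in [n]\Big).$$
The ideal $\cN(G)=\cN_1(G)$ is the \textit{closed neighborhood ideal} of
Sharifan and Moradi \cite{SM}.

The v-number originates in coding theory \cite{CSTPV}, and much of the work on
it asks which ideals satisfy
\begin{equation}\label{ineq}
\vn(I)\le \reg S/I .
\end{equation}
Jaramillo and Villarreal \cite{JV} found an edge ideal violating \eqref{ineq},
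and Civan \cite{C} showed that the violation can be arbitrarily large for edge
ideals of connected graphs. Saha \cite{S} proved \eqref{ineq} for unmixed
squarefree monomial ideals of height two. Kataoka, Muta and Terai \cite{KMT}
refined his theorem by means of the Alexander dual complex, and used the real
projective plane to show that it fails in height three when the characteristic
is not two. For closed neighborhood ideals the following was proposed.

\begin{conj}[{\cite[Conjecture 4.9]{JLS}}]\label{conj}
Every graph $G$ satisfies $\vn(\cN(G))\le\reg S/\cN(G)$.
\end{conj}

Special families of graphs are treated in \cite{JLS}. Further cases, and the
same inequality for $\cN_t(G)$, are studied in \cite{JLSS}. The difficulty in
adapting the counterexamples above is that the incidence matrix between the
variables and the generators of $\cN(G)$ is symmetric and has ones on the
diagonal. We construct ideals with this symmetry that violate \eqref{ineq}.

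\begin{thm}[see Theorem \ref{main}]\label{intro-main}
Let $t$ and $g$ be positive integers.
\begin{enumerate}
\item There is a connected graph $G$ such that, over every field,
$$\vn(\cN_t(G))=\reg S/\cN_t(G)+g .$$
\item There is a connected graph $G$, on $n$ vertices say, such that $\cN_t(G)$
is unmixed of height three and
$$\vn(\cN_t(G))=n-3,\qquad \reg S/\cN_t(G)=n-3-g$$
over every field of characteristic other than two. If $g=1$, then $G$ can be
chosen so that this holds over every field.
\end{enumerate}
\end{thm}

Section 2 fixes notation. In Section 3, we pass to the Alexander dual, as in
\cite{KMT}. This reduces the problem to finding a graph whose neighborhood
complex satisfies a condition $(\ast)$ on its non-faces and has no homology in
low degrees.

In Section 4, we introduce \textit{cubical systems}. A cubical system $C$ gives
a graph $X(C)$ and a cubical complex $Q(C)$, which are related as follows.

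\begin{thm}[see Theorem \ref{structure}]
The neighborhood complex of $X(C)$ satisfies $(\ast)$ and is homotopy equivalent
to $Q(C)$.
\end{thm}

In Section 5, we construct cubical systems for which the low-degree cohomology
of $Q(C)$ vanishes. One has rank two and works over every field. The others come
from Reed--Solomon codes and give vanishing in any prescribed range.

In Section 6, we deduce the case $t=1$ of Theorem \ref{intro-main}. In
particular, we obtain an explicit graph on $338$ vertices with v-number $335$
and regularity $334$ over every field (Corollary \ref{338}). In Section 7, we
treat all $t$ by constructing $t$-th roots of graphs.

In the last section, we check that height three cannot be lowered and that
Conjecture \ref{conj} holds for perfect graphs. We do not know whether Theorem
\ref{intro-main}(2) holds in characteristic two for $g\ge2$ (Question
\ref{char2}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
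\section{Preliminaries}

In this section, we collect the definitions and the standard results that are
used later. General background can be found in \cite{BH}.

\subsection{Simplicial complexes}
A \textit{simplicial complex} $\Delta$ on a finite set $V$ is a nonempty family
of subsets of $V$ closed under taking subsets. We do not require every element
of $V$ to be a face. Write $x_A=\prod_{u\in A}x_u$ and
$I_\Delta=(x_A: A\notin\Delta)$. The \textit{Alexander dual} of a complex
$\Delta\neq 2^V$ is
$$\Delta^*=\{F\subset V \,:\, V\setminus F\notin\Delta\}.$$
The associated primes of $I_\Delta$ are the ideals $(x_u:u\in D)$, where $D$
runs over the minimal non-faces of $\Delta^*$. We use Terai's formula \cite{T}
\begin{equation}\label{terai}
\reg S/I_\Delta=\pd S/I_{\Delta^*}-1,
\end{equation}
and the following consequence of Hochster's formula for local cohomology
\cite[Section 5.3]{BH}, valid for any complex $K$:
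\begin{equation}\label{hochster}
\depth S/I_K=\min\{|F|+i+1 \,:\, F\in K,\ \widetilde H_i(\link_KF;k)\ne0\}.
\end{equation}
For a finite complex $K$, simplicial or cellular, we put
$$j_k(K)=\min\{i \,:\, \widetilde H_i(K;k)\neq0\}.$$
Since $k$ is a field, homology can be replaced by cohomology here.

We also need Quillen's fiber lemma \cite[Proposition 1.6]{Q}: an
order-preserving map $f:\mathcal P\to\mathcal P'$ of finite posets is a homotopy
equivalence if $\{p:f(p)\le z\}$ is contractible for every $z\in\mathcal P'$.

\subsection{Graphs and neighborhood complexes}
Graphs are finite and simple. We write $N_G[u]$ for the closed neighborhood of
$u$ in $G$. The \textit{$t$-th power} $G^t$ is the graph on $V(G)$ in which two
distinct vertices are adjacent if their distance in $G$ is at most $t$. Thus
$\cN_t(G)=\cN(G^t)$.

A set $F\subset V(G)$ is \textit{dominating} if it meets $N_G[u]$ for every $u$.
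If $\cN(G)=I_\Delta$, then $\Delta^*$ consists of the non-dominating sets. So
the associated primes of $\cN(G)$ correspond to the minimal dominating sets.

The \textit{neighborhood complex} $\Nb(X)$ of a graph $X$, due to Lov\'asz
\cite{L}, consists of the sets of vertices that have a common neighbor. The
complex of non-dominating sets of $G$ is the neighborhood complex of the
complement of $G$; this duality is studied in \cite{MW}.

Let $X$ be a graph and $w\ge1$. We call $G$ a \textit{$w$-inflated complement}
of $X$ if there is a map $\varphi:V(G)\to V(X)$, all of whose fibers have at
least $w$ elements, such that for all $u,u'\in V(G)$,
$$u'\in N_G[u]\iff \{\varphi(u),\varphi(u')\}\notin E(X).$$
Such a graph is obtained from the complement of $X$ by replacing each vertex
with a clique of size at least $w$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The v-number and the regularity via neighborhood complexes}

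In this section, we express both sides of \eqref{ineq} through the Alexander
dual. Part (1) of the next lemma is a form of \cite[Lemma 4.1]{KMT}; see also
\cite{JV} and the description by free faces in \cite{C}.

\begin{lemma}\label{dual}
Let $\Delta\ne2^V$ be a simplicial complex on a set $V$ with $|V|=n$, and put
$K=\Delta^*$. Then
\begin{enumerate}
\item $\vn(I_\Delta)=n-\max\{|F| : F\subset V \mbox{ contains exactly one
minimal non-face of }K\}$,
\item $\reg S/I_\Delta=n-2-\min\{|F|+i : F\in K,\
\widetilde H_i(\link_KF;k)\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $I_\Delta$ is radical, $(I_\Delta:f)$ equals an associated prime $P$
if and only if $f$ lies in every associated prime except $P$. These primes are
generated by variables. Hence, if $f$ has this property, then so does some
monomial of $f$, and so does the squarefree part $x_A$ of that monomial. For
$x_A$ the property says that exactly one minimal non-face of $K$ is disjoint
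from $A$. Now put $F=V\setminus A$.

(2) Combine \eqref{terai}, \eqref{hochster} and the Auslander--Buchsbaum
formula.
\end{proof}

We consider the following condition on a simplicial complex on a set $V$.
\begin{itemize}
\item[$(\ast)$] Every subset of $V$ with at most two elements is a face.
Moreover, for every non-face $F$ and every $u\in F$, there is a non-face $D$
with $u\in D\subset F$ and $|D|=3$.
\end{itemize}

\begin{prop}\label{inflate}
Let $X$ be a graph such that $\Nb(X)$ satisfies $(\ast)$ on $V(X)$ and
$j=j_k(\Nb(X))$ is finite. Let $G$ be a $j$-inflated complement of $X$ on $n$
vertices. Then $\cN(G)$ is unmixed of height three, and
$$\vn(\cN(G))=n-3,\qquad \reg S/\cN(G)=n-2-j .$$
\end{prop}

\begin{proof}
By $(\ast)$, the complex $\Nb(X)$ is connected, so $j\geq1$. Write
$\cN(G)=I_\Delta$ and $K=\Delta^*$. A set $F$ misses $N_G[u]$ if and only if
$\varphi(u)$ is a common neighbor of $\varphi(F)$ in $X$. Thus
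$$K=\{F\subset V(G) \,:\, \varphi(F)\in\Nb(X)\}.$$
It follows that $K$ satisfies $(\ast)$ too. In particular, every minimal
non-face of $K$ has three elements, so $\cN(G)$ is unmixed of height three.
Also, every non-face of $K$ is the union of the minimal non-faces contained in
it. If it contains only one, then it has three elements. Lemma \ref{dual}(1)
gives $\vn(\cN(G))=n-3$.

If two distinct vertices $u,u'$ lie in the same fiber of $\varphi$, then the
link of $u$ in $K$ is a cone with apex $u'$, so deleting $u$ preserves the
homotopy type. Repeating this gives $K\simeq\Nb(X)$. Hence the least value of
$|F|+i$ in Lemma \ref{dual}(2) with $F=\emptyset$ is $j$.

Suppose that $F\ne\emptyset$ and $\widetilde H_i(\link_KF;k)\ne0$. The link is
not a cone, so $F$ is a union of fibers. If $F$ is a single fiber, then it is
not a facet by $(\ast)$. So $i\ge0$ and $|F|+i\ge j$. Otherwise
$|F|+i\ge2j-1\ge j$. The minimum in Lemma \ref{dual}(2) is therefore $j$.
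\end{proof}

Thus Conjecture \ref{conj} fails as soon as $j\ge2$ is possible in Proposition
\ref{inflate}. The next lemma multiplies an example while keeping it connected.

\begin{lemma}\label{glue}
Let $H$ be a connected graph with a vertex $y$ such that each set $N_t[u]$
equals $N_t[u']$ for some $u'$ with $\dist(u',y)\ge t$. Let $G$ be obtained from
$g$ disjoint copies of $H$ by joining the $g$ copies of $y$ along a path. Then
the v-number and the regularity of the quotient ring for $\cN_t(G)$ are $g$
times those for $\cN_t(H)$.
\end{lemma}

\begin{proof}
The new edges do not change $N_t[u']$ if $u'$ has distance at least $t$ from the
copy of $y$ in its own copy of $H$. They can only enlarge the other sets
$N_t[u]$. By the hypothesis, $\cN_t(G)$ is therefore the sum of $g$ copies of
$\cN_t(H)$ in disjoint sets of variables. The regularity of the quotient ring is
additive for such sums. The minimal non-faces of the Alexander dual of the sum
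are the unions of one minimal non-face from each summand. So the v-number is
additive by Lemma \ref{dual}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The neighborhood complexes of cubical systems}

In this section, we construct graphs whose neighborhood complexes satisfy
$(\ast)$, and we determine the homotopy types of these complexes.

\begin{defn}\label{system}
A \textit{cubical system} of rank $m\ge1$ is a finite set $C$ with equivalence
relations $\sim_i^0$ and $\sim_i^1$ for $i\in[m]$ and a map $\iota:C\to C$,
subject to the following conditions.
\begin{enumerate}
\item[(C1)] For every $M\subset[m]$, there is a bijection from $C$ to a product
of $m$ sets, each with at least two elements, under which the relations
$\sim_i^1$ for $i\in M$ and $\sim_i^0$ for $i\notin M$ become ``equal in all
positions other than $i$''. We fix such a bijection and call its components the
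\textit{$M$-coordinates}.
\item[(C2)] The map $\iota$ is an involution without fixed points, and
$c\sim_i^0c'$ if and only if $\iota(c)\sim_i^1\iota(c')$.
\end{enumerate}
\end{defn}

For disjoint sets $R,M\subset[m]$, an \textit{$(R,M)$-class} is a class of the
equivalence relation generated by $\sim_i^0$ for $i\in R$ and $\sim_i^1$ for
$i\in M$. If $M\subset M'\subset[m]\setminus R$, then (C1) gives
\begin{equation}\label{coords}
\begin{array}{c}
\mbox{two elements of $C$ lie in the same $(R,M)$-class if and only if}\\
\mbox{their $M'$-coordinates agree outside $R\cup M$.}
\end{array}
\end{equation}
In particular, there is only one $(R,M)$-class when $R\cup M=[m]$.

Let $Q(C)$ be the quotient of $C\times[0,1]^m$ in which $(c,x)$ and $(c',x)$ are
identified when $c$ and $c'$ lie in the same $(R,M)$-class, for
$R=\{i:x_i=0\}$ and $M=\{i:x_i=1\}$. This is a connected regular cell complex
whose cells are cubes. The cells correspond to the triples $(R,M,Z)$, where $Z$
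is an $(R,M)$-class. Ordered by componentwise inclusion, these triples form the
opposite of the face poset of $Q(C)$. The gluing follows the pattern of
\cite{DJ}, and in rank two $Q(C)$ is a complete square complex in the sense of
Wise \cite{W}; see also \cite{BM}.

Let $X(C)$ be the graph whose vertices are the pairs $a=(R_a,P_a)$, where
$R_a\subset[m]$ and $P_a$ is an $(R_a,\emptyset)$-class, and in which $a$ and
$b$ are adjacent if
$$R_a\cap R_b=\emptyset\quad\mbox{and}\quad P_a\cap\iota(P_b)\neq\emptyset .$$
This relation is symmetric because $\iota$ is an involution. There are no loops:
a loop at $a$ would force $R_a=\emptyset$ and $P_a=\{c\}$ with $c=\iota(c)$.

\begin{exam}
In rank one, both relations have a single class. The graph $X(C)$ consists of
the perfect matching $\iota$ on $C$ and one more vertex adjacent to all others,
so it is a friendship graph. The complex $Q(C)$ consists of two vertices joined
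by $|C|$ edges. In general, $X(C)$ can be viewed as a twisted product of $m$
such graphs.
\end{exam}

Let $a$ be a vertex of $X(C)$, and let $M$ be disjoint from $R_a$. By
\eqref{coords}, the set $P_a$ is given by prescribing the $M$-coordinates in the
positions $i\notin R_a$. We denote the prescribed values by $a_i^M$.

For vertices $a$ and $b$, possibly equal, we call $M\subset[m]$
\textit{admissible for $a,b$} if $M$ is disjoint from $R_a\cup R_b$ and
$P_a\cup P_b$ lies in a single $(R_a\cup R_b,M)$-class. By \eqref{coords}, the
second requirement says that $a_i^M=b_i^M$ for all $i\notin R_a\cup R_b\cup M$.

\begin{lemma}\label{admissible}
Let $C$ be a cubical system of rank $m$.
\begin{enumerate}
\item A nonempty set $\sigma$ of vertices of $X(C)$ has a common neighbor if and
only if some set $M$ is admissible for all $a,b\in\sigma$.
\item For any vertices $a,b$, there is a set $D(a,b)$ disjoint from
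$R_a\cup R_b$ such that the admissible sets for $a,b$ are exactly those $M$ with
$$D(a,b)\subset M\subset[m]\setminus(R_a\cup R_b).$$
For each such $M$, we have $D(a,b)=\{i\in M: a_i^M\ne b_i^M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (C2), as $P$ runs over the $(M,\emptyset)$-classes, $\iota(P)$ runs over
the $(\emptyset,M)$-classes. The latter are given by prescribing arbitrary
$M$-coordinates $z_i$ for $i\notin M$. The vertex $(M,P)$ is adjacent to $a$ if
and only if $M\cap R_a=\emptyset$ and $z_i=a_i^M$ for all $i\notin R_a\cup M$.
For a given $M$, values $z_i$ that suit all $a\in\sigma$ exist if and only if
$M$ is admissible for all $a,b\in\sigma$.

(2) Let $M'$ be admissible for $a,b$. By \eqref{coords}, applied with
$M'$-coordinates, a subset $M$ of $M'$ is admissible if and only if it contains
$\{i\in M':a_i^{M'}\neq b_i^{M'}\}$. The set $[m]\setminus(R_a\cup R_b)$ is
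admissible and contains every admissible set. Taking it as $M'$ gives the first
assertion. For an arbitrary admissible $M'$, both $D(a,b)$ and
$\{i\in M':a_i^{M'}\neq b_i^{M'}\}$ are the smallest admissible subset of $M'$.
This gives the second assertion.
\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{structure}
For every cubical system $C$, the complex $\Nb(X(C))$ satisfies $(\ast)$ and is
homotopy equivalent to $Q(C)$.
\end{thm}

\begin{proof}
Put $K=\Nb(X(C))$. For a nonempty set $\sigma$ of vertices, let
$$R(\sigma)=\bigcup_{a\in\sigma}R_a,\qquad
D(\sigma)=\bigcup_{a,b\in\sigma}D(a,b).$$
By Lemma \ref{admissible},
\begin{equation}\label{face}
\sigma\in K\iff R(\sigma)\cap D(\sigma)=\emptyset .
\end{equation}

We first check $(\ast)$. Since $D(a,a)=\emptyset$ and $D(a,b)$ is disjoint from
$R_a\cup R_b$, every set with at most two elements is a face. Let $\sigma$ be a
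non-face and let $u\in\sigma$. By \eqref{face}, there are $a,b,c\in\sigma$ and
an index $i\in D(a,b)\cap R_c$. If $\{u,a,b\}$ is a non-face, we are done.
Otherwise some $M$ is admissible for all pairs in $\{u,a,b\}$. By Lemma
\ref{admissible}(2), we have $i\in M$ and $a_i^M\ne b_i^M$. So $u_i^M$ differs
from one of these two values, say from $a_i^M$. Then $i\in D(u,a)\cap R_c$, and
$\{u,a,c\}$ is a non-face by \eqref{face}. In both cases the non-face has
exactly three elements, because smaller sets are faces.

Next we determine the homotopy type. Let $\sigma$ be a nonempty face of $K$. For
$a,b\in\sigma$, the set $P_a\cup P_b$ lies in a single
$(R_a\cup R_b,D(a,b))$-class. Hence all $P_a$ with $a\in\sigma$ lie in a single
$(R(\sigma),D(\sigma))$-class $Z(\sigma)$. The assignment
$$f(\sigma)=(R(\sigma),D(\sigma),Z(\sigma))$$
is an order-preserving map from the nonempty faces of $K$ to the poset of
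triples describing the cells of $Q(C)$.

Fix such a triple $z=(R,M,Z)$. The faces $\sigma$ with $f(\sigma)\le z$ are the
nonempty faces of the complex
$$K_z=\{\sigma \,:\, R_a\subset R,\ P_a\subset Z \mbox{ and } D(a,b)\subset M
\mbox{ for all }a,b\in\sigma\},$$
which is a subcomplex of $K$ by \eqref{face}. Choose an $(R,\emptyset)$-class
$P\subset Z$ and put $o=(R,P)$. For every vertex $a$ of $K_z$, we have
$R_a\cup R_o=R$ and $P_a\cup P_o\subset Z$. So $M$ is admissible for $a,o$, and
$D(a,o)\subset M$. Therefore $K_z$ is a cone with apex $o$. Quillen's fiber
lemma now gives $K\simeq Q(C)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cubical systems with vanishing low-degree cohomology}

In this section, we construct cubical systems with $j_k(Q(C))\geq2$. We orient
the cells of $Q(C)$ through the projection to $[0,1]^m$. A cellular cochain of
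$Q(C)$ then assigns to each face
$$\{x\in[0,1]^m \,:\, x_i=0 \mbox{ for } i\in R,\ x_i=1\mbox{ for }i\in M\}$$
a function $C\to k$ that is constant on the $(R,M)$-classes. The coboundary is
that of the cube $[0,1]^m$, with coefficients in the space $k^C$ of all
functions on $C$.

\begin{prop}\label{square}
There is a cubical system $C$ of rank two such that $X(C)$ has $169$ vertices
and $j_k(Q(C))=2$ for every field $k$.
\end{prop}

\begin{proof}
Let $\pi$ be the involution $(0\;2)(1\;3)(4\;5)(6\;8)(7\;9)(10\;11)$ of
$\ZZ/12$. Let $C\subset(\ZZ/12)^4$ consist of the $144$ quadruples
\begin{align*}
&(x,\ x,\ x+d,\ x+\pi(d)) && (x\in\ZZ/12,\ 0\le d\le5),\\
&(x-d,\ x-\pi(d),\ x,\ x) && (x\in\ZZ/12,\ 6\le d\le11).
\end{align*}
Let $\sim_1^0$, $\sim_1^1$, $\sim_2^0$, $\sim_2^1$ be equality of the first,
second, third and fourth entry, respectively. Put
$\iota(c_1,c_2,c_3,c_4)=(c_2,c_1,c_4,c_3)$.

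The map $\iota$ replaces $d$ by $\pi(d)$, so (C2) holds. For $p\in\{1,2\}$ and
$q\in\{3,4\}$, the difference $c_q-c_p$ is $d$ or $\pi(d)$. Since $\pi$
preserves $\{0,\ldots,5\}$, this difference determines the type of the quadruple
and the value of $d$. Hence $c\mapsto(c_q,c_p)$ is a bijection
$C\to(\ZZ/12)^2$, which proves (C1). The graph $X(C)$ has $144+12+12+1=169$
vertices.

A $1$-cocycle consists of four functions $h_1,h_2,h_3,h_4:\ZZ/12\to k$ such that
$h_1(c_1)-h_2(c_2)=h_3(c_3)-h_4(c_4)$ for all $c\in C$. Explicitly, for all $x$,
\begin{align}
h_1(x)-h_2(x)&=h_3(x+d)-h_4(x+\pi(d)) && (0\le d\le5),\label{I}\\
h_3(x)-h_4(x)&=h_1(x-d)-h_2(x-\pi(d)) && (6\le d\le11).\label{II}
\end{align}
The right side of \eqref{I} is the same for $(x,d)=(y,1)$ and $(y+1,0)$. So
$h_1-h_2$ is a constant $\alpha$. The right side of \eqref{II} is the same for
$(x,d)=(y,6)$ and $(y+1,7)$. So $h_3-h_4$ is a constant $\beta$. Now \eqref{I}
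with $d=4$ and $d=0$ gives
$$h_3(x)-h_3(x+1)=\alpha-\beta=h_3(x)-h_3(x+2)\quad\mbox{for all }x .$$
Thus $2(\alpha-\beta)=\alpha-\beta$, so $\alpha=\beta$ and $h_3$ is constant.
Then \eqref{II} with $d=10$ shows that $h_1$ is constant.

All four functions are therefore constant. Such a cocycle is pulled back from
the square $[0,1]^2$, so it is a coboundary. Hence $H^1(Q(C);k)=0$. Finally,
$Q(C)$ is connected and has Euler characteristic $4-48+144=100$, so
$H^2(Q(C);k)\ne0$.
\end{proof}

The next construction uses evaluation of polynomials over a finite field, as in
a Reed--Solomon code. The splitting by characters in its proof is the device
used to compute the cohomology of real toric spaces; see \cite{CP}.

\begin{prop}\label{RS}
For every $g\ge1$, there is a cubical system $C$ of rank $2g+1$ such that
$j_k(Q(C))=g+1$ for every field $k$ of characteristic other than two.
\end{prop}

\begin{proof}
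Put $m=2g+1$. Let $\FF$ be a finite field of characteristic two with at least
$2m$ elements. Choose $z_1,\ldots,z_m\in\FF$ so that the $2m$ elements
$z_i+\varepsilon$, with $\varepsilon\in\{0,1\}$, are distinct. Let
$U\subset\FF[z]$ be the space of polynomials of degree at most $2g$, and put
$C=\Hom_\FF(U,\FF)$. Let $e_i^\varepsilon\in C$ be evaluation at
$z_i+\varepsilon$, and define
$$c\sim_i^\varepsilon c'\iff c-c'\in\FF e_i^\varepsilon .$$
Any $m$ of the vectors $e_i^\varepsilon$ form a basis of $C$, by Lagrange
interpolation. This gives (C1).

Let $\theta:C\to C$ be the transpose of the substitution $f(z)\mapsto f(z+1)$.
Then $\theta^2=1$, and $\theta$ interchanges $e_i^0$ and $e_i^1$. Since
$(\theta-1)^2=0$, we have $\Image(\theta-1)\subset\Ker(\theta-1)$. The
dimensions of these two spaces add up to the odd number $m$, so we can choose
$b\in\Ker(\theta-1)\setminus\Image(\theta-1)$. Put $\iota(c)=\theta(c)+b$. Then
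$\iota^2(c)=c+2b=c$, and a fixed point $c$ would give $b=(\theta-1)(c)$. Hence
(C2) holds.

Fix a nonzero additive map $\tau:\FF\to\ZZ/2$. The functions
$$\chi_f(c)=(-1)^{\tau(c(f))}\qquad(f\in U)$$
are the characters of the additive group $C$. They form a basis of $k^C$ because
$2\ne0$ in $k$. The character $\chi_f$ is trivial on $\FF e_i^\varepsilon$ if
and only if $f(z_i+\varepsilon)=0$. So the functions that are constant on the
$(R,M)$-classes are spanned by those $\chi_f$ for which $f(z_i)=0$ for $i\in R$
and $f(z_i+1)=0$ for $i\in M$. Consequently, the cochain complex of $Q(C)$ is
isomorphic to
$$\bigoplus_{f\in U}\ B_1(f)\otimes\cdots\otimes B_m(f),$$
where $B_i(f)$ is the subcomplex of the cochain complex of $[0,1]$ spanned by
the edge and by the endpoints $\varepsilon$ with $f(z_i+\varepsilon)=0$.

The cohomology of $B_i(f)$ is $k$ in degree $0$ if $f$ vanishes at both $z_i$
and $z_i+1$. It is zero if $f$ vanishes at exactly one of them, and it is $k$ in
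degree $1$ if $f$ vanishes at neither. The summand for $f=0$ thus contributes
only $H^0(Q(C);k)=k$. A nonzero $f\in U$ vanishes on at most $g$ of the pairs
$\{z_i,z_i+1\}$, so its summand has no cohomology in degrees below $m-g=g+1$.
The summand for $f=\prod_{i=1}^g(z-z_i)(z-z_i-1)$ has nonzero cohomology in
degree $g+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The v-numbers of closed neighborhood ideals of pure height three}

In this section, we combine the preceding results to disprove Conjecture
\ref{conj}.

\begin{thm}\label{height3}
Let $C$ be a cubical system of rank at least two such that $j=j_k(Q(C))$ is
finite. Let $G$ be a $j$-inflated complement of $X(C)$ on $n$ vertices. Then $G$
is connected, $\cN(G)$ is unmixed of height three, and
$$\vn(\cN(G))=n-3,\qquad\reg S/\cN(G)=n-2-j .$$
\end{thm}

\begin{proof}
By Theorem \ref{structure} and Proposition \ref{inflate}, only the connectedness
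remains. The vertices $a$ with $1\in R_a$ are pairwise non-adjacent in $X(C)$.
It suffices to show that every vertex $b$ is non-adjacent to one of them. If
$R_b\neq\emptyset$, take $a=([m],C)$, where $m$ is the rank. If
$b=(\emptyset,\{c\})$, take $a=(\{1\},P)$ with $\iota(c)\notin P$. Such a class
$P$ exists because $m\ge2$.
\end{proof}

Since $n-3=\dim S/\cN(G)$, the simplicial complex with Stanley--Reisner ideal
$\cN(G)$ is $2$-pure here, by \cite[Theorem 7.2]{KMT}. Applying Theorem
\ref{height3} to the two constructions of Section 5, we obtain the following
corollaries.

\begin{cor}\label{338}
For every $g\ge1$, there is a connected graph $G$ on $338g$ vertices such that,
over every field,
$$\vn(\cN(G))=335g,\qquad\reg S/\cN(G)=334g .$$
\end{cor}

\begin{proof}
For $g=1$, take $C$ from Proposition \ref{square} and replace each of the $169$
vertices of the complement of $X(C)$ with a clique of size two. Theorem
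\ref{height3} applies with $j=2$. Every vertex of this graph shares its closed
neighborhood with another vertex. So Lemma \ref{glue} applies with $t=1$ and any
$y$, and gives the general case.
\end{proof}

\begin{cor}\label{gap}
For every $g\ge1$, there is a connected graph $G$ such that $\cN(G)$ is unmixed
of height three and $\vn(\cN(G))=\reg S/\cN(G)+g$ over every field of
characteristic other than two.
\end{cor}

\begin{proof}
Apply Theorem \ref{height3} with $j=g+1$ to the system of Proposition \ref{RS}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The v-numbers of $t$-closed neighborhood ideals}

In this section, we extend the counterexamples to all $t$. Since
$\cN_t(H)=\cN(H^t)$, it is enough to realize an inflated complement of $X(C)$ as
a $t$-th power. For vertices $u,u'$ of a graph $G$, we write $u\approx u'$ if
$u'\in N_G[u]$. We consider the following condition on $G$.
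\begin{itemize}
\item[$(\dagger)$] There is a clique $Z$ of $G$ such that, for every set $A$ of
at most $2t$ vertices, some $z\in Z$ satisfies $z\approx u$ for all $u\in A$.
\end{itemize}

\begin{lemma}\label{hub}
If $C$ is a cubical system of rank $m\ge4t+1$, then every inflated complement
$G$ of $X(C)$ satisfies $(\dagger)$.
\end{lemma}

\begin{proof}
The set $Z=\varphi^{-1}(\{a:1\in R_a\})$ is a clique of $G$. Let $A$ be a set of
at most $2t$ vertices of $X(C)$. Choose $R\subset[m]$ with $1\in R$ and
$|R|\le2t+1$ that meets every nonempty $R_a$ with $a\in A$. Then no vertex
$(R,P)$ is adjacent in $X(C)$ to an element $a\in A$ with $R_a\ne\emptyset$. An
element $(\emptyset,\{c\})$ is adjacent to $(R,P)$ for exactly one $P$. By (C1),
the number of $(R,\emptyset)$-classes is at least $2^{m-|R|}\ge2^{2t}>2t$. So
some $(R,P)$ is adjacent to no element of $A$, and any preimage of it serves
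as $z$.
\end{proof}

\begin{lemma}\label{root}
Let $t\ge2$, and let $G$ be a graph satisfying $(\dagger)$. Then there are a
connected graph $H$ with $V(G)\subset V(H)$ and a map $\psi:V(H)\to V(G)$ fixing
$V(G)$ pointwise such that, for all $x,x'\in V(H)$,
\begin{equation}\label{rooteq}
\dist_H(x,x')\le t\iff\psi(x)\approx\psi(x').
\end{equation}
Moreover, some vertex of $H$ has distance at least $t$ from every vertex of
$V(G)$.
\end{lemma}

\begin{proof}
Put $V=V(G)$. For a function $e:V\to\ZZ_{\ge0}$, let $|e|=\sum_ue(u)$. Let
$\mathcal E$ be the set of functions $e:V\to\{0,\ldots,t-1\}$ such that either
$|e|\le t-1$, or $|e|=t$ and $\supp e$ is an edge of $G$. Put
$$Y=\{(z,e)\in Z\times\mathcal E \,:\, z\approx u\mbox{ for all }u\in\supp e\}.$$
For $y=(z,e)\in Y$, define $\psi(y)=z$ and
$$f_y(u)=\begin{cases}t-e(u)&\mbox{if }u\approx z,\\ t+1&\mbox{otherwise}
\end{cases}\qquad(u\in V).$$
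The graph $H$ has vertex set $V\sqcup Y$. A vertex $u\in V$ is adjacent to
$y\in Y$ if $f_y(u)=1$. Distinct vertices $y,y'\in Y$ are adjacent if
$|f_y(u)-f_{y'}(u)|\le1$ for all $u\in V$. There are no other edges.

\smallskip\noindent\textit{Step 1: lower bounds on distances.}
Fix $u\in V$. Define $F:V(H)\to\ZZ$ by $F(u)=0$ and $F(y)=f_y(u)$ for $y\in Y$.
For $u'\in V\setminus\{u\}$, put $F(u')=t$ if $u'\approx u$, and $F(u')=t+1$
otherwise. We claim that $F$ changes by at most one along each edge. This is
clear for edges inside $Y$ and for edges at $u$. Suppose that
$u'\in V\setminus\{u\}$ is adjacent to $y=(z,e)$, so that $e(u')=t-1$. If
$e(u)=0$, then $F(y)$ and $F(u')$ both lie in $\{t,t+1\}$. Otherwise $e(u)=1$
and $\{u,u'\}$ is an edge of $G$, so $F(y)=t-1$ and $F(u')=t$. This proves the
claim, and hence $\dist_H(u,x)\ge F(x)$ for all $x$.

In particular, $\dist_H(u,x)>t$ whenever $\psi(x)\not\approx u$. Since $Z$ is a
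clique, $\psi(y)\approx\psi(y')$ for all $y,y'\in Y$. So the implication from
left to right in \eqref{rooteq} holds. Also, any vertex $(z,0)$ has distance at
least $t$ from all of $V$.

\smallskip\noindent\textit{Step 2: distances between $V$ and $Y$.}
Let $y=(z,e)$ and $u\approx z$. We show that $\dist_H(u,y)\le t-e(u)$ by
downward induction on $e(u)$. If $e(u)=t-1$, then $u$ and $y$ are adjacent.
Otherwise put $e'(u)=e(u)+1$ and $e'(w)=\max\{e(w)-1,0\}$ for $w\ne u$.

We check that $e'\in\mathcal E$. If $\supp e\subset\{u\}$, then $|e'|\le t-1$.
If not, then $|e'|\le|e|$, and $|e'|=t$ forces $|e|=t$ and
$\supp e'=\supp e=\{u,w\}$ for some $w$; this set is an edge of $G$. Thus
$e'\in\mathcal E$. The pair $(z,e')$ lies in $Y$ and is adjacent to $y$, which
completes the induction.

\smallskip\noindent\textit{Step 3: distances within $V$.}
Let $\{u,u'\}$ be an edge of $G$. Choose $z\in Z$ with $z\approx u$ and
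$z\approx u'$. Let $e(u)=1$, $e(u')=t-1$ and $e=0$ elsewhere. Then $(z,e)\in Y$
is adjacent to $u'$, and it has distance at most $t-1$ from $u$ by Step 2.

\smallskip\noindent\textit{Step 4: distances within $Y$.}
Let $y=(z,e)$ and $y'=(z',e')$. The supports of $e$ and $e'$ have at most $t$
elements each. By $(\dagger)$, there is $z''\in Z$ with $z''\approx u$ for all
$u\in\supp e\cup\supp e'$. For $1\le s\le t-1$, define pointwise
$$e_s=\max\{0,\ e-s,\ e'-(t-s)\}.$$
We have $|\max\{0,e-s\}|\le t-1-s$. Indeed, this follows from $e\le t-1$ if $e$
exceeds $s$ at no more than one vertex, and from $|e|\le t$ otherwise. In the
same way $|\max\{0,e'-(t-s)\}|\le s-1$. Hence $|e_s|\le t-2$, and
$y_s=(z'',e_s)$ lies in $Y$.

The vertices $y_s$ and $y_{s+1}$ are equal or adjacent. Next,
$e_1=\max\{0,e-1\}$. So $f_y$ and $f_{y_1}$ differ by one on $\supp e$, and both
take values in $\{t,t+1\}$ elsewhere. Thus $y$ and $y_1$ are equal or adjacent,
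and by symmetry so are $y_{t-1}$ and $y'$. Therefore $\dist_H(y,y')\le t$.

\smallskip
Steps 2--4 give the implication from right to left in \eqref{rooteq}. They also
show that $H$ is connected, since every $u\in V$ satisfies $u\approx z$ for some
$z\in Z$.
\end{proof}

We now prove the theorem announced in the introduction.

\begin{thm}\label{main}
Let $t$ and $g$ be positive integers.
\begin{enumerate}
\item There is a connected graph $H$ with
$\vn(\cN_t(H))=\reg S/\cN_t(H)+g$ over every field.
\item There is a connected graph $H$, on $n$ vertices say, such that $\cN_t(H)$
is unmixed of height three, $\vn(\cN_t(H))=n-3$ and $\reg S/\cN_t(H)=n-3-g$ over
every field of characteristic other than two. If $g=1$, then $H$ can be chosen
so that this holds over every field.
\end{enumerate}
\end{thm}

\begin{proof}
(2) Let $C_0$ be the system of Proposition \ref{square} if $g=1$, and that of
Proposition \ref{RS} if $g\geq 2$. For the fields in question,
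$j_k(Q(C_0))=g+1$.

The Cartesian power $C=C_0^{\,r}$ is again a cubical system. Its relations are
those of the individual factors, with the other components held fixed, and
$\iota$ acts componentwise. The rank of $C$ is $r$ times that of $C_0$, and
$Q(C)=Q(C_0)^r$. By the K\"unneth formula, $j_k(Q(C))=g+1$. Choose $r$ so that
the rank is at least $4t+1$, and let $G$ be a $(g+1)$-inflated complement of
$X(C)$.

If $t=1$, put $H=G$. If $t\ge2$, then $G$ satisfies $(\dagger)$ by Lemma
\ref{hub}, and we take $H$ from Lemma \ref{root}. By \eqref{rooteq}, the map
$\varphi\circ\psi$ exhibits $H^t$ as a $(g+1)$-inflated complement of $X(C)$. In
both cases, the assertion follows from Theorem \ref{height3} applied to $H^t$.

(1) For $t=1$, this is Corollary \ref{338}. For $t\ge2$, take the graph $H$ just
constructed for $g=1$. By \eqref{rooteq}, we have $N_t[x]=N_t[\psi(x)]$ for
every vertex $x$ of $H$. By Lemma \ref{root}, some vertex $y$ has distance at
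least $t$ from every $\psi(x)$. Lemma \ref{glue}, applied to $g$ copies of $H$,
gives the required graph.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Range of validity of the inequality}

In the last section, we record two cases in which Conjecture \ref{conj} does
hold, and we pose two questions. The first case is a direct consequence of
\cite{S,KMT}. It shows that the height in Theorem \ref{main}(2) is the least
possible.

\begin{prop}
If every minimal dominating set of $G$ has at most two elements, then
$\vn(\cN(G))\le\reg S/\cN(G)$.
\end{prop}

\begin{proof}
If $\cN(G)$ has an associated prime of height one, then the inequality follows
from \cite[Proposition 5.1]{KMT}, which gives the v-number as one less than the
initial degree. Otherwise $\cN(G)$ is unmixed of height two, so it is the cover
ideal of a graph, and \cite[Theorem 3.8]{S} applies.
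\end{proof}

The second case uses a standard retraction of neighborhood complexes. It
overlaps with the families treated in \cite{JLS,JLSS}. We write $\alpha(G)$ for
the independence number of $G$.

\begin{prop}\label{perfect}
Suppose that the $n$ vertices of $G$ can be partitioned into $\alpha(G)$
cliques, as is the case when $G$ is perfect. Then
$$\vn(\cN(G))\le n-\alpha(G)\le\reg S/\cN(G).$$
\end{prop}

\begin{proof}
Let $K$ be the complex of non-dominating sets, and let $A$ be an independent set
of size $\alpha(G)$. Then $A$ is a minimal non-face of $K$, and Lemma
\ref{dual}(1) gives the first inequality.

Each clique of the partition contains exactly one element of $A$. Send every
vertex to the element of $A$ in its clique. A non-dominating set misses one of
the cliques, so this map is a simplicial retraction of $K$ onto the boundary of
the simplex $A$. Hence $\widetilde H_{\alpha(G)-2}(K;k)\ne0$, and Lemma
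\ref{dual}(2) gives the second inequality.
\end{proof}

The systems of Proposition \ref{RS} need a finite field of characteristic two,
so that $\iota$ can be free of fixed points. For this reason their cohomology
was computed only when $2\neq0$ in $k$.

\begin{quest}\label{char2}
Let $k$ have characteristic two. Is $\vn(\cN(G))-\reg S/\cN(G)$ unbounded among
the graphs $G$ for which $\cN(G)$ is unmixed of height three?
\end{quest}

Let $\nu(G)$ be the matching number of $G$. The first inequality of Proposition
\ref{perfect} holds for every graph, and $n-\alpha(G)\le2\nu(G)$. Moreover,
$\nu(G)\le\reg S/\cN(G)$ by \cite{CJRS}. Hence
$\vn(\cN(G))\le2\reg S/\cN(G)$ for every graph.

\begin{quest}
What is the least constant $c$ such that
$\vn(\cN(G))\le c\,\reg S/\cN(G)$ for all graphs $G$? By Corollary \ref{338}, we
have $335/334\le c\le2$.
\end{quest}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
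\end{document}
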